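\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\newcommand{\cO}{\mathcal O}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}

\title[Stabilizing weights for refined parabolic bundles]{A short proof of the
Komyo--Loray--Saito stability criterion for irregular rank two parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

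\begin{document}

\begin{abstract}
Komyo, Loray and Saito proved that a rank 2 refined parabolic bundle over the Riemann sphere
is stable for some weights exactly when it is undecomposable and tame,
and that for ordinary parabolic bundles this amounts to being simple.
We give a short, self-contained proof.
First we express tameness and undecomposability at the vertices of the polytope of weights.
Second we obtain stabilizing weights from one formula,
which moves the barycenter of the polytope towards a vertex.
The proof also shows that the first equivalence holds in any genus,
and that on the Riemann sphere the second holds for all refined parabolic bundles.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof of the theorem of Komyo, Loray and Saito
\cite[Theorem A]{KLS} which determines the rank 2 parabolic bundles over $\mathbb P^1$
that can be made stable by a choice of weights.
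Let $D=n_1[t_1]+\cdots+n_\nu[t_\nu]$ be an effective divisor on the complex projective line.
A parabolic bundle over $(\mathbb P^1,D)$ consists of a rank 2 vector bundle $E$ and,
for each $i$, a free rank one submodule $l_i\subset E|_{n_i[t_i]}$.
Such objects underlie connections with unramified irregular singularities.
When $D$ is not reduced, a limit of free submodules need not be free.
For this reason, the moduli spaces are compactified in \cite{KLS} by
{\it refined parabolic bundles}, in which $l_i$ is replaced by a chain of submodules
of lengths $1,\ldots,n_i$.
As in the theory of Mehta--Seshadri \cite{MS}, stability depends on weights,
and one wants to know which bundles are stable for at least one choice of them.

\subsection{Earlier work}

Suppose first that $D$ is reduced.
Then a parabolic bundle is simple exactly when it is undecomposable
(\cite{AL}; see also \cite[Proposition 3.1]{LS}).
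Loray and Saito \cite[Proposition 3.4]{LS} showed that these are also the bundles which are
stable for some weights.
They use elementary transformations to reach a bundle of the form $\cO(d)\oplus\cO(d)$
with three distinct parabolic directions.
On an elliptic curve with two marked points, Fern\'andez Vargas \cite{FV} proved that
simple parabolic bundles are stable for some weights.

For a general $D$, undecomposability is no longer enough, and the missing condition,
called {\it tameness}, was found in \cite{KLS}.
The only proof of its sufficiency known to us is the original one \cite[Section 4.2]{KLS}.
It starts from a splitting $E\cong\cO(d_1)\oplus\cO(d_2)$.
For $d_1<d_2$, it solves a system of inequalities for the weights and
estimates the line subbundles according to their degrees.
For $d_1=d_2$, it distinguishes nine configurations, each with its own family of weights.

\subsection{Results}

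The definitions are recalled in Section \ref{sec:refined}.

\begin{thmA}\label{thm:A}
For a rank $2$ refined parabolic bundle $(E,\bl)$ of any degree over $(\mathbb P^1,D)$,
the following conditions are equivalent:
\begin{itemize}
\item[(i)] $(E,\bl)$ is $\bw$-stable for some weights $\bw$;
\item[(ii)] $(E,\bl)$ is undecomposable and tame;
\item[(iii)] $(E,\bl)$ is simple.
\end{itemize}
In particular, an ordinary parabolic bundle is simple if and only if
it is stable for some weights.
\end{thmA}

Theorem A of \cite{KLS} consists of (i) $\Leftrightarrow$ (ii) and the last sentence.
Condition (iii) is treated there only for ordinary parabolic bundles.
We do not discuss the other results of \cite{KLS}, such as the description of
the moduli spaces for $\deg(D)=5$.

The main implication is (ii) $\Rightarrow$ (i), and the idea is the following.
For an undecomposable bundle and weights in the interior of the polytope of weights,
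the stability indices of two distinct line subbundles have a positive sum.
So at most one line subbundle $L_0$ violates stability at the barycenter.
By tameness, $L_0$ has positive index at some vertex.
We move towards that vertex and stop just after the index of $L_0$ has become positive.
Since this index is still small, all the other indices are positive too.
The argument needs no splitting of $E$ and no classification of line subbundles or of
refined parabolic structures.

\begin{remark}
Several ingredients are known.
Parabolic degrees were written as averages of degrees of subsheaves by
Maruyama and Yokogawa \cite{MY}; see also \cite{BY} for the link between weights and
Hecke modifications. The subsheaves $E_{\bk}$ below appear, one point at a time,
in \cite[Section 5.3]{KLS}, where they serve to define elementary transformations.
The inequality in Lemma \ref{lem:pair} is the classical reason why a rank 2 bundle has at most one
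line subbundle of greater slope.
The proof of Proposition \ref{prop:simple} adapts to arbitrary chains the study of
nilpotent endomorphisms made for free submodules in \cite[Sections 2.1 and 4.1]{KLS},
which draws on \cite{AL} and \cite{AF}.
The two obstructions used in Proposition \ref{prop:necessary} are also those of \cite{KLS}.
The new step is the construction of weights in Proposition \ref{prop:sufficient}.
\end{remark}

Section \ref{sec:refined} contains the definitions.
In Section \ref{sec:vertices}, we restate tameness and undecomposability in terms of vertices.
In Section \ref{sec:simple}, we compare these conditions with simplicity.
In Section \ref{sec:proof}, we construct the weights and finish the proof of Theorem \ref{thm:A}.
No result from the papers cited above is used in the proofs.

\section{Refined parabolic bundles and weights}\label{sec:refined}

All the definitions of this section come from \cite{KLS}.
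Write $D=\sum_{i\in I}n_i[t_i]$ with distinct points $t_i$ and $n_i\ge1$,
put $n=\deg(D)$, and let $f_i$ be a local parameter at $t_i$.

\begin{definition}
A {\it refined parabolic bundle} $(E,\bl)$ is a rank 2 vector bundle $E$ together with,
for each $i\in I$, a chain of $\cO_{n_i[t_i]}$-submodules
$$
0=l_{i,0}\subset l_{i,1}\subset\cdots\subset l_{i,n_i}\subset E|_{n_i[t_i]},
\qquad \length(l_{i,k})=k .
$$
We write $\End(E,\bl)$ for the algebra of endomorphisms of $E$ which map
each $l_{i,k}$ into itself, and call $(E,\bl)$ {\it simple} if $\End(E,\bl)=\mathbb C$.
We say that two line subbundles $L$, $L'$ {\it decompose} $(E,\bl)$ if $E=L\oplus L'$ and
\begin{equation}\label{eq:dec}
l_{i,k}=(l_{i,k}\cap L|_{n_i[t_i]})\oplus(l_{i,k}\cap L'|_{n_i[t_i]})
\quad\text{for all $i$ and $k$.}
\end{equation}
If there is no such pair, $(E,\bl)$ is {\it undecomposable}.
\end{definition}

An ordinary parabolic bundle $(E,\{l_i\})$ is regarded as a refined one by setting
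$l_{i,k}=f_i^{\,n_i-k}l_i$. This does not change its endomorphisms,
and its stability is by definition that of the refined bundle.

For a line subbundle $L\subset E$, we put
$$
\sigma_{i,k}(L)=k-2\length(l_{i,k}\cap L|_{n_i[t_i]})\qquad(0\le k\le n_i).
$$
Thus $\sigma_{i,0}(L)=0$, and the differences
$\epsilon_{i,k}(L)=\sigma_{i,k}(L)-\sigma_{i,k-1}(L)$ are the signs used in \cite{KLS}.

\begin{definition}
{\it Weights} are the points $\bw=(w_{i,k})$ of the polytope
$$
W=\{\bw\mid 1\ge w_{i,1}\ge\cdots\ge w_{i,n_i}\ge0\ \text{ for all } i\in I\}.
$$
The {\it stability index} of a line subbundle $L\subset E$ is
$$
\Stab_{\bw}(L)=\deg(E)-2\deg(L)+\sum_{i\in I}\sum_{k=1}^{n_i}\epsilon_{i,k}(L)\,w_{i,k},
$$
and $(E,\bl)$ is {\it $\bw$-stable} if $\Stab_{\bw}(L)>0$ for every $L$.
\end{definition}

\begin{definition}
Put $N_i(L)=\max_{1\le k\le n_i}\sigma_{i,k}(L)$ and $I_L^+=\{i\in I\mid N_i(L)>0\}$.
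We call $(E,\bl)$ {\it tame} if every line subbundle $L$ with $\deg(E)\le2\deg(L)$ satisfies
\begin{equation}\label{eq:tame}
I_L^+\neq\emptyset\quad\text{and}\quad
\sum_{i\in I_L^+}N_i(L)\ge 2\deg(L)-\deg(E)+1 .
\end{equation}
\end{definition}

\section{Existence of stabilizing weights}

Throughout this section, $(E,\bl)$ is a refined parabolic bundle over $(\mathbb P^1,D)$.

\subsection{Tameness and undecomposability at the vertices}\label{sec:vertices}

The polytope $W$ is a product of simplices.
Its vertices are indexed by the finite set $K=\prod_{i\in I}\{0,1,\ldots,n_i\}$:
for $\bk=(k_i)\in K$, the vertex $\bv_{\bk}$ has $w_{i,k}=1$ for $k\le k_i$ and
$w_{i,k}=0$ for $k>k_i$.
The stability index at this vertex is the integer
$$
s_{\bk}(L):=\Stab_{\bv_{\bk}}(L)=\deg(E)-2\deg(L)+\sum_{i\in I}\sigma_{i,k_i}(L).
$$
Every $\bw\in W$ is a convex combination $\sum_{\bk}c_{\bk}\bv_{\bk}$.
As the index is affine in $\bw$, any such expression gives
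\begin{equation}\label{eq:average}
\Stab_{\bw}(L)=\sum_{\bk\in K}c_{\bk}\,s_{\bk}(L)\quad\text{for all $L$.}
\end{equation}

\begin{lem}\label{lem:tame}
The bundle $(E,\bl)$ is tame if and only if $\max_{\bk\in K}s_{\bk}(L)>0$
for every line subbundle $L$.
\end{lem}

\begin{proof}
We maximize over each $k_i$ separately. Since $\sigma_{i,0}(L)=0$, we get
\begin{equation}\label{eq:max}
\max_{\bk\in K}s_{\bk}(L)=\deg(E)-2\deg(L)+\sum_{i\in I_L^+}N_i(L).
\end{equation}
This integer is positive whenever $\deg(E)>2\deg(L)$.
For the other $L$, it is positive exactly when \eqref{eq:tame} holds.
\end{proof}

\begin{lem}\label{lem:pair}
Let $L\neq L'$ be line subbundles of $E$.
For each $\bk\in K$, the sum $s_{\bk}(L)+s_{\bk}(L')$ is a nonnegative even integer.
These sums all vanish if and only if $L$ and $L'$ decompose $(E,\bl)$.
\end{lem}

\begin{proof}
Let $E_{\bk}\subset E$ be the inverse image of $\bigoplus_i l_{i,k_i}$ under
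$E\to E/E(-D)=\bigoplus_iE|_{n_i[t_i]}$.
Put $L_{\bk}=L\cap E_{\bk}$ and $L'_{\bk}=L'\cap E_{\bk}$. Then
\begin{align*}
\deg(E_{\bk})&=\deg(E)-2n+\sum_{i\in I}k_i,\\
\deg(L_{\bk})&=\deg(L)-n+\sum_{i\in I}\length(l_{i,k_i}\cap L|_{n_i[t_i]}).
\end{align*}
Hence $s_{\bk}(L)=\deg(E_{\bk})-2\deg(L_{\bk})$, and likewise for $L'$.
Distinct line subbundles are distinct at the generic point.
So $L_{\bk}\oplus L'_{\bk}\to E_{\bk}$ is injective with torsion cokernel, and
$$
s_{\bk}(L)+s_{\bk}(L')=2\length\bigl(E_{\bk}/(L_{\bk}\oplus L'_{\bk})\bigr).
$$
This proves the first assertion. It also shows that the sums all vanish exactly when
$E_{\bk}=L_{\bk}\oplus L'_{\bk}$ for every $\bk$.
For $\bk=0$ this equality reads $E(-D)=L(-D)\oplus L'(-D)$, that is, $E=L\oplus L'$.
Given this, the equalities for all $\bk$, taken modulo $E(-D)$, are precisely \eqref{eq:dec}.
\end{proof}

\subsection{Simple refined parabolic bundles}\label{sec:simple}

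\begin{prop}\label{prop:simple}
The bundle $(E,\bl)$ is simple if and only if it is undecomposable and tame.
\end{prop}

\begin{proof}
The projections of a decomposition are nonscalar elements of $\End(E,\bl)$.
So we may assume that $(E,\bl)$ is undecomposable.
The trace and determinant of any $A\in\End(E,\bl)$ are constant, hence so are its
eigenvalues $a$ and $b$.
If $a\ne b$, then $P=(A-a)/(b-a)$ is a rank one idempotent in $\End(E,\bl)$,
and $\ker P$ and $\im P$ decompose $(E,\bl)$.
Therefore $a=b$ and $(A-a)^2=0$.
It remains to show that $\End(E,\bl)$ has a nonzero element of square zero
exactly when $(E,\bl)$ is not tame.

The nonzero endomorphisms of $E$ of square zero are the compositions
$$
A_\varphi\colon E\longrightarrow E/L\xrightarrow{\ \varphi\ }L\longrightarrow E,
$$
where $L$ is a line subbundle (the kernel) and $\varphi\ne0$.
Let $r_i$ be the order of vanishing of $\varphi$ at $t_i$.
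Fix $i$ and $k$, and put $m=\length(l_{i,k}\cap L|_{n_i[t_i]})$.
The image of $l_{i,k}$ in $(E/L)|_{n_i[t_i]}\cong\mathbb C[f_i]/(f_i^{n_i})$ has length $k-m$.
So $A_\varphi(l_{i,k})$ is a submodule of $L|_{n_i[t_i]}$ of length $\max(k-m-r_i,0)$.
The submodules of $L|_{n_i[t_i]}$ form a chain, and thus
$$
A_\varphi(l_{i,k})\subset l_{i,k}
\iff k-m-r_i\le m
\iff r_i\ge\sigma_{i,k}(L).
$$
Consequently $A_\varphi\in\End(E,\bl)$ if and only if $\varphi$ is a section of the line bundle
$$
\mathcal Hom(E/L,L)\otimes\cO\Bigl(-\sum_{i\in I_L^+}N_i(L)[t_i]\Bigr).
$$
By \eqref{eq:max}, its degree is $-\max_{\bk}s_{\bk}(L)$.
On $\mathbb P^1$, it therefore has a nonzero section exactly when $\max_{\bk}s_{\bk}(L)\le0$.
By Lemma \ref{lem:tame}, this happens for some $L$ exactly when $(E,\bl)$ is not tame.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proof}

\begin{prop}\label{prop:necessary}
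If $(E,\bl)$ is $\bw$-stable for some $\bw\in W$, then it is undecomposable and tame.
\end{prop}

\begin{proof}
By \eqref{eq:average}, each $L$ has $s_{\bk}(L)>0$ for some $\bk$,
and each pair $L\ne L'$ has $s_{\bk}(L)+s_{\bk}(L')>0$ for some $\bk$.
Apply Lemmas \ref{lem:tame} and \ref{lem:pair}.
\end{proof}

\begin{prop}\label{prop:sufficient}
If $(E,\bl)$ is undecomposable and tame, then it is $\bw$-stable for some $\bw\in W$.
\end{prop}

\begin{proof}
Put $S(L)=\sum_{\bk\in K}s_{\bk}(L)$.
Since $(E,\bl)$ is undecomposable, Lemma \ref{lem:pair} gives
\begin{equation}\label{eq:two}
S(L)+S(L')\ge2\quad\text{whenever $L\ne L'$.}
\end{equation}
If $S(L)>0$ for all $L$, then $(E,\bl)$ is stable at the barycenter
$\frac1{\#K}\sum_{\bk}\bv_{\bk}$, by \eqref{eq:average}.
Otherwise, let $L_0$ satisfy $S(L_0)\le0$.
By Lemma \ref{lem:tame}, there is $\bp\in K$ with $s_{\bp}(L_0)>0$. Set
$$
c=\frac{1-S(L_0)}{s_{\bp}(L_0)}>0,\qquad T(L)=S(L)+c\,s_{\bp}(L).
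$$
Then $T(L_0)=1$.
For $L\ne L_0$, we have $s_{\bp}(L)+s_{\bp}(L_0)\ge0$ by Lemma \ref{lem:pair},
so $T(L)+T(L_0)\ge2$ by \eqref{eq:two}.
Hence $T(L)\ge1$ for every line subbundle $L$.
By \eqref{eq:average}, the weights
$$
\bw=\frac{1}{\#K+c}\Bigl(\,\sum_{\bk\in K}\bv_{\bk}+c\,\bv_{\bp}\Bigr)\in W
$$
satisfy $\Stab_{\bw}(L)=T(L)/(\#K+c)>0$ for every $L$.
\end{proof}

Propositions \ref{prop:necessary} and \ref{prop:sufficient} give (i) $\Leftrightarrow$ (ii),
and Proposition \ref{prop:simple} gives (ii) $\Leftrightarrow$ (iii).
An ordinary parabolic bundle has the same endomorphisms as its associated refined bundle,
so the last assertion of Theorem \ref{thm:A} follows as well. \qed

\begin{remark}
In the weights constructed above, every vertex has a positive rational coefficient.
So these weights are rational and satisfy $1>w_{i,1}>\cdots>w_{i,n_i}>0$.
\end{remark}

\begin{remark}
We used the genus of $\mathbb P^1$ only at the end of the proof of Proposition \ref{prop:simple},
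to find a section of a line bundle of nonnegative degree.
Hence, with the same definitions and the same proof,
(i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii) holds over every connected smooth
complex projective curve.
\end{remark}

\end{document}
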